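\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm, amssymb, amsmath}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\bar}{\overline}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}

\title[Minimal polynomials of Hermitian matrices]{Minimal polynomials of Hermitian matrices over \\ the Eisenstein integers and other integer rings}
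\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11C08, 15B36. Secondary 11C20, 11E39, 11H56, 15B33}

\begin{document}

\begin{abstract}
For a subring $R$ of $\C$, let $\mathfrak d(R)$ be the least degree of a totally-real separable monic integer polynomial that is not the minimal polynomial of a Hermitian matrix over $R$.
Greaves proved that $\mathfrak d(R)$ is $5$ or $6$ for each quadratic integer ring $R$.
We show that it is exactly $6$ for the Eisenstein integers, and more generally for the integers of every CM field that contains $\sqrt{-3}$ but not $2\cos(2\pi/21)$.
We also extend Greaves's bounds to all totally-real and CM fields not containing $2\cos(2\pi/21)$, and we show that every totally-real separable monic integer quintic of even discriminant is the minimal polynomial of an integer symmetric matrix.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

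\subsection{Introduction}

Let $A$ be a Hermitian matrix with entries in a subring $R$ of $\C$.
The zeros of its minimal polynomial are real and distinct, and this article is about the converse question for polynomials with integer coefficients.
We use the notation of Greaves~\cite{Greaves}.
Write $\mathfrak T$ for the set of nonconstant monic polynomials in $\Z[x]$ whose zeros are real and distinct, and $\mathfrak S(R)$ for the set of those members of $\mathfrak T$ that occur as the minimal polynomial of a Hermitian $R$-matrix of some size.
Put
\[
	\mathfrak d(R) := \min \left\{ \deg f \;|\; f \in \mathfrak T \setminus \mathfrak S(R) \right\},
\]
with $\mathfrak d(R)=\infty$ when no polynomial is missing.
Enlarging $R$ cannot decrease $\mathfrak d(R)$.

Estes and Guralnick~\cite{EG} showed that $\mathfrak S(\Z)$ contains every member of $\mathfrak T$ of degree at most $4$, and they conjectured that $\mathfrak S(\Z)=\mathfrak T$.
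Dobrowolski~\cite{Dob} disproved the conjecture, McKee~\cite{McKee} found three counterexamples of degree $6$, and McKee and Yatsyna~\cite{MY} found counterexamples of every degree from $6$ onwards.
Greaves~\cite{Greaves} classified the Hermitian matrices over quadratic integer rings whose eigenvalues lie in an interval of length less than $4$.
He deduced that one of McKee's sextics, namely the minimal polynomial
\begin{equation}\label{eq:p}
	x^6 - x^5 - 6x^4 + 6x^3 + 8x^2 - 8x + 1
\end{equation}
of $2\cos(2\pi/21)$, is missing over all of these rings.
This gave his main theorem: $\mathfrak d(\OO_K) \in \{5,6\}$ for the ring of integers $\OO_K$ of each quadratic field $K$.

The choice between the two values depends on the quintics.
Yatsyna~\cite{Yat} proved that each irreducible quintic in $\mathfrak T$ is interlaced by a monic integer quartic, which is a necessary condition for it to lie in $\mathfrak S(\Z)$.
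Very recently Elgamal~\cite{Elg} used an equidistribution theorem to prove that, for all but finitely many irreducible quintics $f \in \mathfrak T$ up to translation, $f^4$ is the characteristic polynomial of an integer symmetric matrix.
He conjectured that $f^2$ is always such a characteristic polynomial \cite[Conjecture 21]{Elg}.
His finite exceptional set has not been computed and, as far as we know, $\mathfrak d(\OO_K)$ has not previously been determined for any quadratic field $K$.

We determine it for the Eisenstein integers $\Z[\omega]$, where $\omega=(1+\sqrt{-3})/2$, and for infinitely many rings of higher degree.
Number fields are regarded as subfields of $\C$, and a \textbf{CM field} is a totally-imaginary quadratic extension of a totally-real number field.

\begin{theorem}\label{thm:main}
	Let $K$ be a totally-real or CM number field that does not contain $2\cos(2\pi/21)$.
	Then $\mathfrak d(\OO_K) \in \{5,6\}$, and if $\sqrt{-3} \in K$ then $\mathfrak d(\OO_K)=6$.
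	In particular,
	\[
		\mathfrak d(\Z[\omega]) = 6,
	\]
	and $\mathfrak d(\Z[e^{2\pi i/n}])=6$ whenever $3 \mid n$ and $7 \nmid n$.
\end{theorem}

Since $2\cos(2\pi/21)$ has degree $6$, the first assertion contains Greaves's theorem, and our proof of it needs no machine computation.
The exact value comes from the first part of the next result.
The second part proves the conjecture of Estes and Guralnick, and that of Elgamal, for all quintics of even discriminant.

\begin{theorem}\label{thm:quintics}
	Let $f \in \mathfrak T$ be irreducible of degree $5$.
	\begin{enumerate}
		\item There is a $5 \times 5$ Hermitian $\Z[\omega]$-matrix with characteristic polynomial $f$.
		\item If the discriminant of $f$ is even, then there is a $5 \times 5$ Hermitian $\Z[i]$-matrix with characteristic polynomial $f$, and a $10 \times 10$ integer symmetric matrix with characteristic polynomial $f^2$.
	\end{enumerate}
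\end{theorem}

We do not determine $\mathfrak d(\Z)$, nor $\mathfrak d(\OO_K)$ for quadratic fields other than $\Q(\sqrt{-3})$.
We do show that these two numbers agree when the quadratic field $K$ is real or has even discriminant, and for all but finitely many of the remaining quadratic fields.

The two parts of Theorem~\ref{thm:quintics} are proved in Sections~\ref{sec:2} and~\ref{sec:3}.
In Section~\ref{sec:4} we find exactly which totally-real and CM fields miss the polynomial~\eqref{eq:p}, and we deduce Theorem~\ref{thm:main}.
The other quadratic integer rings are discussed in Section~\ref{sec:5}.

\subsection{Lattice interpretation}

Let $R$ be one of the principal ideal domains $\Z$, $\Z[i]$, and $\Z[\omega]$.
Let $V$ be a finite-dimensional vector space over its field of fractions, with a positive definite Hermitian form $\ip{\cdot}{\cdot}$ that is linear in the first variable.
The \textbf{norm} of $x \in V$ is $\ip xx$.
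An \textbf{$R$-lattice} is the $R$-span $L$ of a basis of $V$, and $\det L$ is the determinant of the Gram matrix of that basis.
The \textbf{dual} of $L$ is $L^\# = \{x \in V \;|\; \ip xL \subseteq R\}$.
We call $L$ \textbf{integral} if $L \subseteq L^\#$ and \textbf{unimodular} if $L = L^\#$.
The determinant of an integral lattice is a positive integer, which equals $1$ exactly when the lattice is unimodular.
An integral lattice is \textbf{even} if all of its norms are even.

An integral $\Z$-lattice $M$ satisfies $\det M = [M^\#:M]$.
For lattices $L_1 \subseteq L_2$ in the same space over $\Z[i]$ or $\Z[\omega]$, we have
\begin{equation}\label{eq:index}
	\det L_1 = [L_2:L_1]\det L_2,
\end{equation}
because a matrix $P$ expressing a basis of $L_1$ in terms of one of $L_2$ has $\abs{\det P}^2=[L_2:L_1]$.
A vector $e$ of norm $1$ in an integral lattice $L$ gives an orthogonal decomposition $L = Re \perp L_0$, where $L_0$ consists of the vectors $x-\ip xe e$ for $x \in L$.

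Call a lattice \textbf{standard} if it has an orthonormal basis.
If a self-adjoint operator on $V$ preserves a standard lattice, then its matrix in such a basis is a Hermitian $R$-matrix.
We will recognise standard lattices by means of two classification results.

\begin{lemma}[Feit \cite{Feit}]\label{lem:feit}
	Every unimodular $\Z[\omega]$-lattice of rank at most $5$ is standard.
\end{lemma}

\begin{lemma}[{Kneser \cite{Kneser}; see also \cite[106:13]{OMeara}}]\label{lem:kneser}
	A unimodular $\Z$-lattice of rank $n \leqslant 10$ is isometric to $\Z^n$ or, if $n \geqslant 8$, to $E_8 \perp \Z^{n-8}$, where $E_8$ is the even unimodular lattice of rank $8$.
\end{lemma}

\begin{corollary}\label{cor:gauss}
	Let $L$ be a unimodular $\Z[i]$-lattice of rank $5$.
	Then $L$ contains a vector of norm $1$.
	If $e$ is any such vector and $L = \Z[i]e \perp L_0$, then either $L_0$ is even or $L$ is standard.
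\end{corollary}

\begin{proof}
	A complex number $z$ lies in $\Z[i]$ exactly when $\re z$ and $\re (iz)$ lie in $\Z$.
	Hence the form $\re\ip{\cdot}{\cdot}$ turns a unimodular $\Z[i]$-lattice into a unimodular $\Z$-lattice of twice the rank, with the same norms.
	By Lemma~\ref{lem:kneser}, $L$ has a vector of norm $1$.
	If $L_0$ is not even, then as a $\Z$-lattice it is $\Z^8$, and so $L$ is generated by vectors of norm $1$.
	By the Cauchy--Schwarz inequality, any two of these are either orthogonal for the Hermitian form or unit multiples of each other.
	Thus $L$ is standard.
\end{proof}

\section{Construction of unimodular lattices of rank $5$}
\label{sec:2}

Throughout this section $f \in \mathfrak T$ is an irreducible quintic with a zero $\alpha$ and discriminant $\Delta$, and $F=\Q(\alpha)$.
We construct unimodular lattices that carry a self-adjoint operator with characteristic polynomial $f$.
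The use of scaled trace forms and unimodular lattices in such problems is classical; see Bender~\cite{Bender} and Estes and Guralnick~\cite{EG}, and also \cite{Yat,Elg}.

\subsection{Trace forms}

Let $\beta \in \Z[\alpha]$ be such that $\beta/f'(\alpha)$ is totally positive.
Write $M_\beta$ for the $\Z$-lattice $\Z[\alpha] \subset F$ with the positive definite form
\[
	\ip xy = \Tr_{F/\Q}\left( \frac{\beta xy}{f'(\alpha)} \right).
\]
Multiplication by $\alpha$ is self-adjoint, preserves $M_\beta$, and has characteristic polynomial $f$.
By Euler's formula \cite[Chapter III, \S2]{Neu}, the dual of $\Z[\alpha]$ for the form $\Tr_{F/\Q}(xy)$ is $f'(\alpha)^{-1}\Z[\alpha]$.
Hence $M_\beta^\# = \beta^{-1}\Z[\alpha]$, so $M_\beta$ is integral and
\begin{equation}\label{eq:det}
	\det M_\beta = \abs{\Nm_{F/\Q}(\beta)}.
\end{equation}

\begin{lemma}\label{lem:prime}
	One can choose $\beta$ so that $\det M_\beta$ is a prime congruent to $1$ modulo $12$.
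\end{lemma}

\begin{proof}
	Put $c = 12\Delta$ and $\gamma = 1 + tcf'(\alpha)$, where $t$ is an integer large enough to make $\gamma/f'(\alpha)$ totally positive.
	Consider the ray class of the ideal $\gamma\OO_F$ for the modulus made up of $c\OO_F$ and all the real places of $F$.
	The prime ideals in any ray class have positive Dirichlet density \cite[Chapter VII, \S13]{Neu}, so this class contains a prime ideal $\mathfrak p$ whose norm is a prime number $\ell$.
	By the definition of a ray class, $\mathfrak p=\beta\OO_F$ for some $\beta \equiv 1 \pmod{c\OO_F}$ such that $\beta/\gamma$ is totally positive.
	Then $\beta/f'(\alpha)$ is totally positive, and $\beta \in \Z[\alpha]$ because $\Delta\OO_F \subseteq \Z[\alpha]$.

	The norm of $\beta$ has the same sign as $\Nm_{F/\Q}(f'(\alpha)) = (-1)^{\binom 52}\Delta$, which is positive.
	Therefore $\ell = \Nm_{F/\Q}(\beta) \equiv 1 \pmod{c}$, and the lemma follows from \eqref{eq:det}.
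\end{proof}

\subsection{Lattices over the Eisenstein and Gaussian integers}

A determinant made up of split primes can be removed after extending scalars.

\begin{lemma}\label{lem:glue}
	Let $R$ be $\Z[i]$ or $\Z[\omega]$, and let $M$ be an integral $\Z$-lattice such that every prime factor of $\det M$ splits in $R$.
	Extend the form on $M$ to a Hermitian form on $M_R = M \otimes_\Z R$.
	Then $M_R$ has finite index in a unimodular $R$-lattice that is preserved by every self-adjoint operator preserving $M$.
\end{lemma}

\begin{proof}
	Write $D = \det M = \lambda\bar\lambda$, where $\lambda$ and $\bar\lambda$ are coprime elements of $R$, and set
	\[
		L = M_R + \lambda (M^\#)_R.
	\]
	A self-adjoint operator that preserves $M$ also preserves $M^\#$, and hence $L$.
	Since $DM^\# \subseteq M$, we have $\ip{\lambda x}{\lambda y} = \ip{Dx}{y} \in R$ for all $x,y \in (M^\#)_R$.
	Inner products between $M_R$ and $(M^\#)_R$ also lie in $R$, so $L$ is integral.

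	Write $M^\#/M \cong \bigoplus_j \Z/d_j\Z$, where $\prod_j d_j = D$.
	Then $L/M_R \cong \bigoplus_j \lambda(R/d_jR)$.
	If $\lambda_j$ is a greatest common divisor of $\lambda$ and $d_j$, then $d_j = \lambda_j\bar{\lambda_j}$, and so $\lambda(R/d_jR) = \lambda_jR/d_jR$ has $d_j$ elements.
	Thus $[L:M_R] = D = \det M_R$, and $\det L = 1$ by \eqref{eq:index}.
\end{proof}

\begin{proposition}\label{pro:unimodular}
	Let $R$ be $\Z[i]$ or $\Z[\omega]$.
	There is a unimodular $R$-lattice of rank $5$ that is preserved by a self-adjoint operator with characteristic polynomial $f$.
\end{proposition}

\begin{proof}
	A prime congruent to $1$ modulo $12$ splits in both rings.
	Apply Lemma~\ref{lem:glue} to the lattice $M_\beta$ of Lemma~\ref{lem:prime} and to multiplication by $\alpha$.
\end{proof}

When $R=\Z[\omega]$, this lattice is standard by Lemma~\ref{lem:feit}.
This proves part (1) of Theorem~\ref{thm:quintics}.

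\section{Quintics of even discriminant}
\label{sec:3}

Over $\Z[i]$ the lattice in Proposition~\ref{pro:unimodular} need not be standard.
When $f$ has a repeated factor modulo $2$, we replace it by a standard lattice without losing the operator.
The construction is a version of Kneser's neighbour method~\cite{Kneser}.

Put $\theta = 1+i$, and let $L$ be a unimodular $\Z[i]$-lattice.
Complex conjugation is trivial on $\Z[i]/\theta\Z[i] = \F_2$.
Hence the Hermitian form reduces to a nondegenerate symmetric bilinear form $b$ on the $\F_2$-vector space $L/\theta L$.

\begin{lemma}\label{lem:isotropic}
	Let $b$ be a symmetric bilinear form on a finite-dimensional $\F_2$-vector space, and let $A$ be a self-adjoint operator whose characteristic polynomial has a repeated irreducible factor $\phi$.
	Then there is a vector $v \ne 0$ such that $b(A^kv,v)=0$ for all $k \geqslant 0$.
\end{lemma}

\begin{proof}
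	Let $U$ be the subspace of vectors annihilated by some power of $\phi(A)$, so that $\dim U \geqslant 2\deg\phi$.
	If $\phi(A)U \ne 0$, choose $w \in U$ such that $v = \phi(A)w \ne 0$ and $\phi(A)v=0$.
	Then $b(A^kv,v) = b(A^kw,\phi(A)v) = 0$ for all $k$.

	Suppose instead that $\phi(A)U=0$.
	Each form $b(A^kx,y)$ is symmetric, so each map $x \mapsto b(A^kx,x)$ is linear over $\F_2$.
	As $\dim U > \deg\phi$, the maps with $0 \leqslant k < \deg\phi$ vanish at a common nonzero vector $v \in U$.
	Since $\phi(A)v=0$, the maps with larger $k$ vanish at $v$ as well.
\end{proof}

\begin{proposition}\label{pro:neighbour}
	Let $L$ be a unimodular $\Z[i]$-lattice of rank $5$, and let $A$ be a self-adjoint operator that preserves $L$.
	If the characteristic polynomial of $A$ has even discriminant, then $A$ preserves a standard lattice in the same space.
\end{proposition}

\begin{proof}
	By Corollary~\ref{cor:gauss}, we may assume that $L = \Z[i]e \perp L_0$, where $e$ has norm $1$ and $L_0$ is even.
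	For $z \in \Z[i]$ and $x_0 \in L_0$, the norm of $ze+x_0$ is congruent to $z$ modulo $\theta$.
	In other words,
	\begin{equation}\label{eq:char}
		b(x,x) = b(x,e) \quad \text{for all } x \in L/\theta L.
	\end{equation}
	The characteristic polynomial of $A$ has a repeated factor modulo $2$.
	Let $v \in L/\theta L$ be given by Lemma~\ref{lem:isotropic}, and let $U$ be the span of $v, Av, A^2v, \dots$.
	Then $b$ vanishes on $U \times U$, and so $b(U,e)=0$ by \eqref{eq:char}.
	In particular, $v$ is the image of some $r \in L_0$.

	We first adjust the norm of $r$, which is even.
	As $L_0$ is unimodular and $v \ne 0$, there is $y \in L_0$ with $\ip yr \notin \theta\Z[i]$.
	Thus $\ip yr = s+ti$, where $s-t$ is odd, and
	\[
		\ip{r+\theta y}{r+\theta y} = \ip rr + 2\ip yy + 2(s-t) \equiv \ip rr + 2 \pmod 4.
	\]
	Replacing $r$ by $r+\theta y$ if necessary, we may assume that $\ip rr \equiv 2 \pmod 4$.
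	Then $u = r/\theta$ is orthogonal to $e$, and its norm is an odd integer.

	Now define
	\[
		L_1 = \{ x \in L \;|\; b(x,U) = 0 \} \quad \text{and} \quad L' = L_1 + \sum_{k=0}^{4} \Z[i]A^ku.
	\]
	The operator $A$ preserves $L_1$, since it is self-adjoint and preserves $U$.
	By the Cayley--Hamilton theorem, it also preserves $L'$.
	Both $e$ and $u$ belong to $L'$.

	We claim that $L'$ is integral.
	For $x \in L_1$, the number $\ip{A^ku}{x} = \ip{A^kr}{x}/\theta$ lies in $\Z[i]$ by the definition of $L_1$.
	Moreover,
	\[
		\ip{A^ju}{A^ku} = \tfrac12\ip{A^{j+k}r}{r}.
	\]
	Here $\ip{A^{j+k}r}{r}$ lies in $\theta\Z[i]$ by the choice of $v$, and it is real because $A$ is self-adjoint.
	Since $\theta\Z[i] \cap \R = 2\Z$, the claim follows.

	As $b$ is nondegenerate, $[L:L_1] = \abs U$.
	The homomorphism $L' \to L/\theta L$ given by $x \mapsto \theta x + \theta L$ has image $U$ and vanishes on $L_1$, so $[L':L_1] \geqslant \abs U$.
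	By \eqref{eq:index}, we have $\det L' = [L:L_1]/[L':L_1] \leqslant 1$.
	Hence $L'$ is unimodular.
	The orthogonal complement of $e$ in $L'$ contains $u$ and so is not even.
	By Corollary~\ref{cor:gauss}, $L'$ is standard.
\end{proof}

Let $f \in \mathfrak T$ be an irreducible quintic of even discriminant.
Propositions~\ref{pro:unimodular} and~\ref{pro:neighbour} give a Hermitian matrix $H = X+iY$ with characteristic polynomial $f$, where $X$ and $Y$ are integer matrices.
The integer matrix
\[
	\begin{pmatrix} X & -Y \\ Y & X \end{pmatrix}
\]
is symmetric and is similar over $\C$ to $H \oplus \bar H$, so its characteristic polynomial is $f^2$.
This proves part (2) of Theorem~\ref{thm:quintics}.

\begin{corollary}\label{cor:lower}
	Let $f \in \mathfrak T$ have degree at most $5$.
	Then $f \in \mathfrak S(\Z[\omega])$.
	If $f$ is not an irreducible quintic of odd discriminant, then $f \in \mathfrak S(\Z)$.
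\end{corollary}

\begin{proof}
	Hermitian matrices are diagonalisable, so Theorem~\ref{thm:quintics} deals with irreducible quintics.
	Otherwise $f$ is a product of distinct irreducible members of $\mathfrak T$ of degree at most $4$.
	By \cite{EG}, each factor is the minimal polynomial of an integer symmetric matrix, and the direct sum of these matrices has minimal polynomial $f$.
\end{proof}

\section{Missing cosine polynomials}
\label{sec:4}

We now come to the upper bound.
Let $\Psi_m$ be the minimal polynomial of $2\cos(2\pi/m)$ over $\Q$, so that $\Psi_{21}$ is the sextic~\eqref{eq:p}.

\begin{proposition}\label{pro:cosine}
	Let $m \ne 15$ be an odd squarefree composite number, and let $K$ be a totally-real or CM number field.
	Then $\Psi_m \in \mathfrak S(\OO_K)$ if and only if $2\cos(2\pi/m) \in K$.
\end{proposition}

For $K=\Q$ this follows from \cite[Theorem 2]{Yat}, and for $m=21$ and quadratic $K$ it is due to Greaves~\cite{Greaves}.
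Our proof studies the action of an isometry of order $m$ on the vectors of norm $2$ in a lattice, an idea used over $\Z$ by Bayer-Fluckiger~\cite{BF}.
Over totally-real fields the resulting root systems need not be crystallographic; they are studied in detail by Sakamoto, Suzuki, and Tamori~\cite{SST}.

By a \textbf{root system} we mean here a finite set $\Sigma$ of vectors of norm $2$ that spans a Euclidean space and is preserved by the reflections $x \mapsto x-\ip xs s$ for $s \in \Sigma$.
These reflections generate a finite group $W$.
The set $\Sigma$ is uniquely a union of mutually orthogonal irreducible components.
If $\Sigma$ is irreducible of even rank $d \geqslant 4$, then $W$ has type $A_d$, $B_d$, $D_d$, $E_6$, $E_8$, $F_4$, or $H_4$.
For this classification, and for the descriptions of the groups used below, see \cite[Chapters 1 and 2]{Hum}.

\begin{lemma}\label{lem:roots}
	Let $m$ be as in Proposition~\ref{pro:cosine}.
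	Let $\tau$ be an isometry that preserves a root system $\Sigma$, and suppose that every eigenvalue of $\tau$ is a primitive $m$-th root of unity.
	Then each irreducible component of $\Sigma$ is preserved by $\tau$ and has rank $2$.
\end{lemma}

\begin{proof}
	The isometry $\tau$ has order $m$ and permutes the components.
	Suppose that it permutes $k>1$ of them cyclically, with complexified spans $V_j = \tau^jV_0$ for $0 \leqslant j < k$.
	Then $k$ divides $m$.
	Let $\zeta$ be an eigenvalue of $\tau$ on $\bigoplus_j V_j$.
	If $\eta^k=1$, then the map that acts as $\eta^j$ on $V_j$ conjugates $\tau$ to $\eta\tau$ on this sum, so $\eta\zeta$ is also an eigenvalue.
	Since $k$ and $m/k$ are coprime, we can choose $\eta$ so that $\eta\zeta$ has order $m/k$, which is a contradiction.
	Hence $\tau$ preserves each component, and we may assume that $\Sigma$ is irreducible.

	As $\tau$ has no real eigenvalue, the rank $d$ of $\Sigma$ is even.
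	Suppose that $d \geqslant 4$.
	Note that $m$ has a prime factor $q \geqslant 7$, and that $\varphi(m) \geqslant 12$.
	Let $\Aut(\Sigma)$ be the group of isometries that preserve $\Sigma$.
	Since $W$ is transitive on simple systems, the index of $W$ in $\Aut(\Sigma)$ divides the number of symmetries of the Coxeter graph.
	In type $D_4$, the order of $\Aut(\Sigma)$ therefore divides $192 \cdot 6$, and so it is not divisible by $q$.
	In all other types the index is at most $2$, and $\tau \in W$ because $m$ is odd.
	There are three cases.

	\paragraph{\emph{Case 1.}}
	In types $A_d$, $B_d$, and $D_d$, the isometry $\tau$ is a signed permutation of coordinates, restricted in type $A_d$ to the hyperplane of coordinate sum zero.
	As $\tau$ has odd order, the product of the signs along each cycle is $1$, and some cycle has length $k>1$.
	Every $k$-th root of unity other than $1$ is then an eigenvalue of $\tau$.
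	One of these has prime order, whereas $m$ is composite.

	\paragraph{\emph{Case 2.}}
	In types $E_6$ and $E_8$, the group $W$ preserves a $\Z$-lattice of rank $d$.
	The characteristic polynomial of $\tau$ then lies in $\Z[x]$, which forces $\varphi(m) \leqslant d \leqslant 8$.

	\paragraph{\emph{Case 3.}}
	In types $F_4$ and $H_4$, the order of $W$ is $1152$ and $14400$ respectively, and neither is divisible by $q$.

	Each case is impossible, so $d=2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:cosine}]
	For $j \in \Z$, let $C_j \in \Z[x]$ be the polynomial satisfying $C_j(z+z^{-1}) = z^j+z^{-j}$.
	Each zero of $\Psi_m$ is obtained from any other by applying some $C_j$.
	So if $K$ contains one zero then it contains them all, and in that case $\Psi_m$ is the minimal polynomial of a real diagonal $\OO_K$-matrix.

	Conversely, let $A$ be a Hermitian $\OO_K$-matrix with minimal polynomial $\Psi_m$.
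	The field $K^+ = K \cap \R$ is totally real.
	Let $c_j \in \OO_{K^+}$ be the $(1,1)$-entry of the Hermitian matrix $C_j(A)$, so that $c_0=2$ and $c_{-j}=c_j$.
	For a primitive $m$-th root of unity $\zeta$, let $w_\zeta \geqslant 0$ be the $(1,1)$-entry of the orthogonal projection onto the eigenspace of $A$ for $\zeta+\zeta^{-1}$.
	By the spectral theorem,
	\begin{equation}\label{eq:moments}
		c_j = \sum_\zeta w_\zeta\zeta^j,
	\end{equation}
	where the sum is over all primitive $m$-th roots of unity.
	Thus $c_j$ depends only on $j$ modulo $m$, and the symmetric matrix $G = (c_{j-k})_{j,k \in \Z/m\Z}$ is positive semidefinite.
	Since $K$ is totally real or CM, every embedding $\sigma \colon K \to \C$ commutes with complex conjugation.
	Hence $\sigma(A)$ is also Hermitian with minimal polynomial $\Psi_m$, and the same argument shows that $\sigma(G)$ is positive semidefinite.

	Let $V$ be the quotient of $(K^+)^m$ by the kernel of $G$.
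	The bilinear form induced on $V$ by $G$ is positive definite under every embedding of $K^+$.
	The images $v_j$ of the coordinate vectors span $V$ and satisfy $\ip{v_j}{v_k} = c_{j-k}$, so $\tau(v_j)=v_{j+1}$ defines a $K^+$-linear isometry of $V$.
	Writing $\Phi_m$ for the $m$-th cyclotomic polynomial, we obtain from \eqref{eq:moments} that
	\[
		\ip{\Phi_m(\tau)v_j}{v_k} = \sum_\zeta w_\zeta\zeta^{j-k}\Phi_m(\zeta) = 0
	\]
	for all $j$ and $k$.
	Therefore $\Phi_m(\tau)=0$.

	Let $\Sigma$ be the set of vectors of norm $2$ in $\Gamma = \sum_j \OO_{K^+}v_j$.
	It contains every $v_j$ and is preserved by $\tau$.
	It is finite, because $\Gamma$ is a finitely generated abelian group and $\Tr_{K^+/\Q}\ip xx$ is a positive definite rational quadratic form on $V$.
	All inner products in $\Gamma$ lie in $\OO_{K^+}$, so the reflection in any element of $\Sigma$ preserves $\Gamma$ and $\Sigma$.
	Thus $\Sigma$ is a root system in $V \otimes_{K^+} \R$.

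	By Lemma~\ref{lem:roots}, the component of $\Sigma$ containing $v_0$ has rank $2$ and contains every $v_j$.
	Hence $V$ has dimension $2$ over $K^+$.
	The trace of $\tau$ is then an element of $K^+$ of the form $\zeta+\zeta^{-1}$, where $\zeta$ is a primitive $m$-th root of unity.
	So $K$ contains a zero of $\Psi_m$, and therefore contains $2\cos(2\pi/m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	By Proposition~\ref{pro:cosine}, the sextic $\Psi_{21}$ does not lie in $\mathfrak S(\OO_K)$.
	Together with \cite{EG}, this gives $5 \leqslant \mathfrak d(\Z) \leqslant \mathfrak d(\OO_K) \leqslant 6$.
	If $\sqrt{-3} \in K$, then $\Z[\omega] \subseteq \OO_K$, and Corollary~\ref{cor:lower} gives $\mathfrak d(\OO_K) \geqslant 6$.

	Finally, suppose that $3 \mid n$ and $7 \nmid n$.
	Then $\Z[e^{2\pi i/n}]$ is the ring of integers of a CM field that contains $\sqrt{-3}$ and is unramified at $7$.
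	This field does not contain $2\cos(2\pi/21)$, since $7$ ramifies in $\Q(\cos(2\pi/21))$.
\end{proof}

Proposition~\ref{pro:cosine} also gives a bound for the fields excluded from Theorem~\ref{thm:main}.
If $K$ is any totally-real or CM number field, then $\mathfrak d(\OO_K) \leqslant \deg\Psi_{3q} = q-1$ for each prime $q \geqslant 7$ with $2\cos(2\pi/(3q)) \notin K$.
In particular, $\mathfrak d(\OO_K)$ is finite for all such $K$.

\section{The remaining quadratic integer rings}
\label{sec:5}

For most quadratic fields, finding $\mathfrak d(\OO_K)$ is the same problem as finding $\mathfrak d(\Z)$.

\begin{proposition}\label{pro:same}
	If a quadratic field $K$ is real or has even discriminant, then $\mathfrak S(\OO_K) = \mathfrak S(\Z)$.
	Moreover, $\mathfrak d(\OO_K) = \mathfrak d(\Z)$ for all but finitely many quadratic fields $K$.
\end{proposition}

\begin{proof}
	In the first assertion, $\OO_K = \Z[\rho]$, where $\rho^2=n$, $\rho^2=\rho+n$, or $\rho^2=-n$ for some positive integer $n$.
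	By the four-square theorem, there is a quaternion of norm $n$ with integer coordinates.
	Multiplication by it is given by a $4 \times 4$ integer matrix $Q$ with $QQ^\top = Q^\top Q = nI$.
	In the three cases respectively, send $\rho$ to
	\[
		\begin{pmatrix} 0 & Q \\ Q^\top & 0 \end{pmatrix}, \qquad
		\begin{pmatrix} I & Q \\ Q^\top & 0 \end{pmatrix}, \qquad
		\begin{pmatrix} 0 & Q \\ -Q^\top & 0 \end{pmatrix}.
	\]
	This embeds $\OO_K$ in the ring of $8 \times 8$ integer matrices, and it takes complex conjugation to transposition.
	Applied to each entry, it turns a Hermitian $\OO_K$-matrix into an integer symmetric matrix that is annihilated by exactly the same integer polynomials.
	Hence $\mathfrak S(\OO_K) = \mathfrak S(\Z)$.

	For the second assertion, it remains to consider $K=\Q(\sqrt{-n})$ with $n$ positive and squarefree.
	Choose $f \in \mathfrak T \setminus \mathfrak S(\Z)$ of degree $\mathfrak d(\Z)$, with zeros in $[-B,B]$.
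	The entries of a Hermitian matrix with minimal polynomial $f$ have absolute value at most $B$, whereas elements of $\OO_K \setminus \Z$ have absolute value at least $\sqrt n/2$.
	Thus $f \notin \mathfrak S(\OO_K)$ when $n > 4B^2$.
\end{proof}

By Proposition~\ref{pro:same}, Corollary~\ref{cor:lower}, and Theorem~\ref{thm:main}, the equality $\mathfrak d(\OO_K)=6$ holds for every quadratic field $K$ if and only if every irreducible quintic of odd discriminant in $\mathfrak T$ is the minimal polynomial of an integer symmetric matrix.
That question remains open.

\begin{thebibliography}{99}

\bibitem{BF}
E.~Bayer-Fluckiger, \emph{Definite unimodular lattices having an automorphism of given characteristic polynomial}, Comment. Math. Helv. \textbf{59} (1984), 509--538.

\bibitem{Bender}
E.~A. Bender, \emph{Characteristic polynomials of symmetric matrices}, Pacific J. Math. \textbf{25} (1968), 433--441.

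\bibitem{Dob}
E.~Dobrowolski, \emph{A note on integer symmetric matrices and Mahler's measure}, Canad. Math. Bull. \textbf{51} (2008), 57--59.

\bibitem{Elg}
M.~Elgamal, \emph{Symmetric integer matrices, semisimple adelic periods, and decidability in degree five}, arXiv:2612.22046.

\bibitem{EG}
D.~R. Estes and R.~M. Guralnick, \emph{Minimal polynomials of integral symmetric matrices}, Linear Algebra Appl. \textbf{192} (1993), 83--99.

\bibitem{Feit}
W.~Feit, \emph{Some lattices over $\Q(\sqrt{-3})$}, J. Algebra \textbf{52} (1978), 248--263.

\bibitem{Greaves}
G.~Greaves, \emph{Small-span Hermitian matrices over quadratic integer rings}, Math. Comp. \textbf{84} (2015), 409--424; arXiv:1202.1756.

\bibitem{Hum}
J.~E. Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

\bibitem{Kneser}
M.~Kneser, \emph{Klassenzahlen definiter quadratischer Formen}, Arch. Math. \textbf{8} (1957), 241--250.

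\bibitem{McKee}
J.~McKee, \emph{Small-span characteristic polynomials of integer symmetric matrices}, Algorithmic Number Theory (ANTS IX), Lecture Notes in Comput. Sci. 6197, Springer, 2010, 270--284.

\bibitem{MY}
J.~McKee and P.~Yatsyna, \emph{Salem numbers of trace $-2$, and a conjecture of Estes and Guralnick}, J. Number Theory \textbf{160} (2016), 409--417.

\bibitem{Neu}
J.~Neukirch, \emph{Algebraic number theory}, Springer, 1999.

\bibitem{OMeara}
O.~T. O'Meara, \emph{Introduction to quadratic forms}, Springer, 1963.

\bibitem{SST}
R.~Sakamoto, M.~Suzuki, and H.~Tamori, \emph{Root lattices over totally real fields}, arXiv:2603.27545.

\bibitem{Yat}
P.~Yatsyna, \emph{A lower bound for the rank of a universal quadratic form with integer coefficients in a totally real number field}, Comment. Math. Helv. \textbf{94} (2019), 221--239; arXiv:1808.01441.

\end{thebibliography}

\end{document}
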